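\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ord}[1]{\langle #1\rangle}

\title{Stability and heavy tails in cancel-on-completion\\ redundancy systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study parallel-server systems in which each job is replicated to a set of servers and leaves when $k$ replicas have completed. The server sets, the server speeds and the joint distribution of the replica sizes are arbitrary. We determine the stability region, up to its boundary, for first-come first-served (FCFS), processor sharing (PS) and, when $k=1$, random order of service (ROS). For PS and ROS it is given by the spectral radius of an explicit nonlinear map. This proves the conjectured stability condition for redundancy-$d$ with PS and the conjectured maximal stability of ROS.

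Suppose that the response time in an empty system is regularly varying with index $-\alpha$. We show that throughout the stability region the stationary response time has tail index $1-\alpha$ under FCFS, and $-\alpha$ under preemptive last-come first-served (LCFS-PR) and PS. The FCFS statement was conjectured by Raaijmakers, Borst and Boxma. For FCFS we also obtain exact asymptotics, whose constant has a phase transition in the load. Finally, in contrast with the single-server queue, ROS can have a strictly heavier tail index than FCFS.
\end{abstract}

\section{Introduction}
Replicating a job and discarding the replicas that are not needed is a standard way to cut long delays in computer systems~\cite{DB}. Under cancel-on-completion (c.o.c.), replicas are discarded only when enough of them have finished. Several replicas may then be served together, so the work that a job consumes depends on the state of the system. For general job sizes this has left two basic questions open. Which arrival rates are stable, and how heavy is the response time tail at those rates?

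\subsubsection*{Stability}
Most known stability conditions concern exponential job sizes. With independent exponential replicas, FCFS is maximally stable~\cite{BC,Gardner}. Anton et al.~\cite{AAJV} treat redundancy-$d$ with exponential sizes under FCFS, PS and ROS, and in~\cite{AAJV2} they treat PS with identical replicas on general topologies. For PS with general dependent replicas, Raaijmakers, Borst and Boxma~\cite{RBBPS} find the stability condition of the fluid model of redundancy-$d$. They conjecture that it also holds for the stochastic system. The survey~\cite{Survey} lists general job sizes and topologies as open problems, and conjectures that ROS is maximally stable. For FCFS, Stolyar~\cite{Stolyar} studies the many-server limit, and Gao, Iravani and Perry~\cite{GIP} study full replication with heterogeneous exponential servers.

\subsubsection*{Heavy tails}
Our starting point is~\cite{RBB}, where the c.o.c.\ fork-join model is bounded by two single-server queues. This gives the tail index under FCFS and LCFS-PR, provided that one server could handle the entire arrival stream. With $N$ servers and a fixed number of replicas, that condition covers only a fraction $O(1/N)$ of the stable arrival rates. The authors conjecture that the FCFS index holds at every stable load, and they raise the same question for LCFS-PR. They also ask about heterogeneous servers and job types, and report simulations suggesting that ROS has the same index as FCFS. The PS index for redundancy-$d$ with identical or i.i.d.\ replicas appears in the journal version of~\cite{RBBPS}.

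We address both questions in a model with arbitrary topology, job types and dependence between replicas. Let $B^*$ be the response time of a job in an empty system, and let $\bar G(x)=\P(B^*>x)$. Table~\ref{tab} summarizes the results.

\begin{table}[h]
\centering
\caption{Results for the c.o.c.\ model. The tail results assume that $\bar G$ is regularly varying. Arrivals are renewal for FCFS and LCFS-PR, and Poisson for PS and ROS.}
\label{tab}
\begin{tabular}{l||l|l}
 & Stability condition & Response time tail $\P(R>x)$\\ \hline\hline
FCFS & $\lambda\gamma<1$ (Theorem~\ref{t:fs}) & $\sim C_\lambda\,x\bar G(x)$ (Theorems~\ref{t:fi}, \ref{t:fe})\\
LCFS-PR & no formula obtained & $\asymp\bar G(x)$ whenever stable (Theorem~\ref{t:l})\\
PS & $r_{\rm PS}<1$ (Theorem~\ref{t:p}) & $\asymp\bar G(x)$ (Theorem~\ref{t:p})\\
ROS, $k=1$ & $r_{\rm ROS}<1$ (Theorem~\ref{t:r}) & can be heavier than FCFS (Theorem~\ref{t:rt})
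\end{tabular}
\end{table}

Several ingredients come from earlier work. The FCFS model is monotone-separable, and Theorems~\ref{t:fs} and~\ref{t:fi} use the saturation rule and the block bound of Baccelli and Foss~\cite{BF95,BF04}. The reduction to one big job is also theirs. Exact constants were known for max-plus linear and Jackson networks~\cite{BLF,BFL}. Our recursion contains minima as well as maxima, and the new step is to prove that it has a unique fluid limit. For LCFS-PR we use the classical decomposition into sub-busy periods, see e.g.~\cite{Zwart}, and show that stability alone makes this decomposition subcritical. For PS we use comparison systems as in~\cite{AAJV,BP,RBBPS} and the time change that links PS to branching processes~\cite{Grish}. The new elements are the weights in the comparison and an $L^p$ estimate that needs only a finite mean. For ROS we use the observation in~\cite{AAJV} that long queues make concurrent service rare.

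Section~\ref{s:m} introduces the model. Sections~\ref{s:f}--\ref{s:r} each treat one discipline, and Section~\ref{s:c} lists what remains open. Auxiliary facts and two longer proofs are in the appendices.

\section{Model description and preliminaries}\label{s:m}
There are $N$ servers. Job $n\in\mathbb Z$ arrives at time $t_n$, and the interarrival times $A_n=t_{n+1}-t_n$ are i.i.d.\ with mean $1/\lambda\in(0,\infty)$. The jobs are i.i.d.\ and independent of the arrival times.

A job is a triple $(S,k,B)$. It places a replica at each server of the nonempty set $S\subseteq\{1,\dots,N\}$. The replica at server $i$ needs $B_i\in(0,\infty)$ units of service time, and we put $B_i=0$ for $i\notin S$. The job and all its remaining replicas leave when $k\le|S|$ replicas have completed. The law of $(S,k,B)$ is arbitrary, so it can encode server speeds and job types.

For a vector $y$, let $\ord{y}$ be the $k$th smallest of the numbers $y_i$, $i\in S$. We write $\ord{y}_n$ when $(S,k)$ belongs to job $n$. Thus $B^*=\ord B$. We always assume $\E B^*<\infty$. The tail results assume:
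\begin{itemize}
\item[(RV)] $\bar G$ is regularly varying with index $-\alpha$, where $\alpha>1$.
\end{itemize}

The fork-join$(n_{\rm F},n_{\rm J})$ model of~\cite{RBB} is the case where $|S|=n_{\rm F}$, $k=n_{\rm J}$, and the law of a job is invariant under permutations of the servers. Redundancy-$d$ is the case $n_{\rm F}=d$, $n_{\rm J}=1$. If the replica sizes are regularly varying with index $-\nu$, then $\alpha=\nu$ for identical replicas and $\alpha=(n_{\rm F}+1-n_{\rm J})\nu$ for i.i.d.\ replicas.

Start the system empty with job $0$, and let $H$ be the first $n\ge1$ such that jobs $0,\dots,n-1$ have all left before $t_n$. Under LCFS-PR, PS and ROS we call the system \emph{stable} if $\E H<\infty$. For Poisson arrivals this is positive recurrence. Under FCFS we use the weaker requirement that the stationary workload is finite.

The stationary response time is denoted by $R$. We write $\|\cdot\|$ for the maximum norm and $\|\cdot\|_p$ for the $L^p$ norm. The notation $f\asymp g$ means that $f/g$ stays bounded away from $0$ and $\infty$ as $x\to\infty$. Constants $c,C>0$ may change from line to line.

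For a continuous, monotone and positively homogeneous map $F:\R_+^N\to\R_+^N$, define its spectral radius by
\begin{equation}\label{e:r}
r(F)=\inf_{q>0}\ \max_i\ F_i(q)/q_i .
\end{equation}

\section{FCFS discipline}\label{s:f}
Under FCFS a job is not affected by later arrivals. Let $w_i$ be the time until server $i$ has finished or discarded all its current replicas. A job that finds the workload vector $w$ has response time $\ord{w+B}$. It changes $w$ into $Tw$, where
\begin{equation}\label{e:T}
(Tw)_i=\max\bigl\{w_i,\ \min\{w_i+B_i,\ \ord{w+B}\}\bigr\}.
\end{equation}
Hence the workloads seen by successive jobs satisfy $W_{n+1}=(T_nW_n-A_n\one)^+$.

The map $T$ is monotone and satisfies $T(w+c\one)=Tw+c\one$, so it is nonexpansive in $\|\cdot\|$. Also $w\le Tw\le w+B$. The vector $\xi=T0$ has coordinates $\min\{B_i,B^*\}$, and $\|\xi\|=\ord\xi=B^*$.

If the system is started empty at job $-n$, then the workload seen by job $0$ increases with $n$. Its limit is the stationary workload $W_0$, and
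\[
\ord{W_0}_0\ \le\ R=\ord{W_0+B_0}_0\ \le\ \|W_0\|+B_0^* .
\]

\subsection{Stability and tail index}
For $m<n$ let $\sigma(m,n)=\|T_{n-1}\cdots T_m0\|$. This array is subadditive, and it lies between the maximum and the sum of $B^*_m,\dots,B^*_{n-1}$. By Kingman's subadditive ergodic theorem~\cite{Kingman},
\[
\gamma:=\inf_n\frac{\E\sigma(0,n)}{n}=\lim_{n\to\infty}\frac{\sigma(0,n)}n=\lim_{n\to\infty}\frac{\sigma(-n,0)}n\qquad\text{a.s.}
\]

\begin{lemma}\label{l:b}
For $m<n$,
\[
\sigma(m,n)-(t_n-t_m)\le\|W_n\|\le\bigl(\|W_m\|-(t_n-t_m)\bigr)^++\sigma(m,n).
\]
\end{lemma}
\begin{proof}
The vectors $y_j=W_j+t_j\one$ satisfy $y_{j+1}=\max\{T_jy_j,t_{j+1}\one\}$. Dropping the maximum gives the lower bound. Put $u=\max\{t_m+\|W_m\|,t_n\}$. Induction gives $y_j\le u\one+T_{j-1}\cdots T_m0$ for $m\le j\le n$, which is the upper bound.
\end{proof}

\begin{theorem}\label{t:fs}
The FCFS system is stable if $\lambda\gamma<1$ and unstable if $\lambda\gamma>1$. If every $\xi_i$ is an unbounded random variable, as in the fork-join model under (RV), then it is also unstable if $\lambda\gamma=1$.
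\end{theorem}
\begin{proof}
Let $\lambda\gamma<1$, and fix $L$ with $\E\sigma(0,L)<L/\lambda$. For $j\ge1$ put $\sigma_j=\sigma(-jL,-(j-1)L)$ and $a_j=t_{-(j-1)L}-t_{-jL}$. Iterating Lemma~\ref{l:b} gives
\begin{equation}\label{e:M}
\|W_0\|\le\sigma_1+M,\qquad M=\sup_{m\ge0}U_m,\qquad U_m=\sum_{j=1}^m(\sigma_{j+1}-a_j).
\end{equation}
The random walk $U$ has negative drift, so $M<\infty$.

Next put $Z(m,n)=\sigma(m,n)-(t_n-t_m)$. Then $\|W_0\|\ge\sup_nZ(-n,0)$ and $Z(-n,0)/n\to\gamma-1/\lambda$. This settles the case $\lambda\gamma>1$.

Let $\lambda\gamma=1$, and suppose that $Z(-n,0)\to-\infty$ with positive probability. By the ergodic theorem there is an $n_0$ such that a positive fraction of the indices $j$ satisfy $Z(j-n,j)\le-1$ for all $n\ge n_0$. Choose such indices $j_1<j_2<\cdots$ with gaps at least $n_0$ and $j_l=O(l)$. Subadditivity gives $Z(j_1,j_l)\le1-l$, which contradicts the growth rate $0$. Hence $\limsup_nZ(-n,0)>-\infty$ a.s.

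Now fix $K$. Independently of $Z(-n,0)$ and of all later jobs, there is a fixed positive probability that $\xi_{-n-i,i}>K$ for $i=1,\dots,N$ and $t_{-n}-t_{-n-N}\le2N/\lambda$. In that case $Z(-n-N,0)\ge Z(-n,0)+K-2N/\lambda$. Since $K$ is arbitrary, the conditional Borel--Cantelli lemma gives $\sup_nZ(-n,0)=\infty$.
\end{proof}

Together with Theorem~\ref{t:fs}, the next result proves the conjecture of~\cite[Section 3.2]{RBB}.

\begin{theorem}\label{t:fi}
If $\lambda\gamma<1$ and (RV) holds, then $\P(R>x)\asymp x\bar G(x)$. The same is true for the waiting time $\ord{W_0}_0$.
\end{theorem}
\begin{proof}
\textit{Upper bound:} By (F1) in Appendix~\ref{a:pre}, $\P(\sigma_1>x)\sim L\bar G(x)$. By (F1) and (F2),
\begin{equation}\label{e:Mt}
\P(M>x)\sim Cx\bar G(x).
\end{equation}
Now use $R\le B_0^*+\sigma_1+M$.

\textit{Lower bound:} The pair $(S,k)$ takes finitely many values. So for each large $x$ one of these values occurs jointly with $B^*>(1+2/\lambda)x$ with probability at least $c\bar G(x)$. With probability at least $cx\bar G(x)$, some job $-n$ with $1\le n\le x$ is of this kind. Independently, with probability at least $c$, job $0$ has the same pair $(S,k)$ and $t_0-t_{-\lfloor x\rfloor}\le2x/\lambda$. Then $W_0\ge\xi_{-n}-(2x/\lambda)\one$, and so $\ord{W_0}_0\ge B^*_{-n}-2x/\lambda>x$.
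\end{proof}

\subsection{Exact asymptotics}
In this subsection we assume $\E B_i<\infty$ for all $i$. After a big job, the servers form groups at widely separated workload levels. Each group sees the higher groups as blocked and the lower groups as instantly available.

Formula~\eqref{e:T} also defines a monotone map on $[-\infty,\infty]^N$. For disjoint sets of servers $I\ne\emptyset$ and $J$, let $e^{I,J}$ equal $0$ on $I$, $+\infty$ on $J$ and $-\infty$ elsewhere. By Kingman's theorem the constants
\[
\gamma^+(I,J)=\lim_n\frac1n\max_{i\in I}(T_n\cdots T_1e^{I,J})_i,\qquad
\gamma^-(I,J)=\lim_n\frac1n\min_{i\in I}(T_n\cdots T_1e^{I,J})_i
\]
exist. For $z\in\R_+^N$ put $\gamma^\pm_i(z)=\gamma^\pm(\{j:z_j=z_i\},\{j:z_j>z_i\})$. A \emph{fluid path} is a Lipschitz function $z:[0,\infty)\to\R_+^N$ such that, for almost every $t$ and all $i$,
\begin{equation}\label{e:fl}
\dot z_i\ge\lambda\gamma_i^+(z)-1,\qquad\text{and}\qquad \dot z_i\le\lambda\gamma_i^-(z)-1\ \text{ if }z_i>0 .
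\end{equation}

\begin{lemma}\label{l:fl}
For each $y\in\R_+^N$ there is exactly one fluid path $t\mapsto\Phi_t(y)$ starting at $y$. If the system starts from deterministic states with $W_0/x\to y$, and $n/x\to\lambda t$, then $W_n/x\to\Phi_t(y)$ in probability. Moreover:
\begin{enumerate}
\item[i)] $\Phi_t(y)$ is continuous in $(t,y)$, and $\Phi_{ct}(cy)=c\Phi_t(y)$ for $c>0$;
\item[ii)] $\Phi_t$ commutes with every permutation of the servers that preserves the law of a job;
\item[iii)] if $\lambda\gamma<1$, then $\|\Phi_t(y)\|\le(\|y\|-(1-\lambda\gamma)t)^+$.
\end{enumerate}
\end{lemma}
The proof is in Appendix~\ref{a:fl}. To obtain a limit constant, the direction of a large $\xi$ must have a limit law. We therefore assume:
\begin{itemize}
\item[(MRV)] There is a measure $\mu$ on $\R_+^N\setminus\{0\}$ such that $\P(\xi/x\in E)/\bar G(x)\to\mu(E)$ for all Borel sets $E$ bounded away from $0$ with $\mu(\partial E)=0$.
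\end{itemize}
Under (RV) this gives $\mu(cE)=c^{-\alpha}\mu(E)$ and $\mu(\|y\|>1)=1$.

\begin{theorem}\label{t:fe}
Assume $\lambda\gamma<1$, (RV), (MRV) and $\E B_i<\infty$ for all $i$. Then
\[
\P(R>x)\sim C_\lambda\,x\bar G(x),\qquad C_\lambda=\lambda\int_0^\infty\!\!\int\P\bigl(\ord{\Phi_t(y)}>1\bigr)\,\mu(dy)\,dt\in(0,\infty).
\]
The probability inside the integral refers to the pair $(S,k)$ of an arriving job.
\end{theorem}
\begin{proof}
Take $L$, $U$ and $M$ as in~\eqref{e:M}. Put $\varepsilon=1/(16L)$, fix $K>1$, and let $D_n=\{B^*_{-n}>\varepsilon x\}$ for $1\le n\le Kx$.

\textit{A big job is needed.} Let $m=\lfloor Kx/L\rfloor-1$. If no $D_n$ occurs, then $\sigma_j\le x/16$ for $j\le m+1$. In that case $R>x$ implies $B_0^*>x/2$ or $M>7x/16$. The first alternative has probability $O(\bar G(x))$. We split the second in two.

By Lemma~\ref{l:two}, the probability that $\max_{l\le m}U_l>3x/16$ while no $D_n$ occurs is at most $\P(M>x/16)^2=o(x\bar G(x))$.

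Otherwise the variable $M'=\sup_{l\ge m}U_l-U_m$ exceeds both $x/4$ and $-U_m$. It is independent of $U_m$ and distributed as $M$. By the law of large numbers, $\P(U_m>-cKx)\to0$ for some $c$ that does not depend on $K$. So this case has probability at most
\[
\P(M>cKx)+\P(U_m>-cKx)\,\P(M>x/4)\le\bigl(CK^{1-\alpha}+o(1)\bigr)x\bar G(x),
\]
by~\eqref{e:Mt}.

Finally, $\sum_{n\ne n'}\P(D_n\cap D_{n'})\le(Kx\bar G(\varepsilon x))^2=o(x\bar G(x))$. Therefore
\begin{equation}\label{e:sum}
\Bigl|\P(R>x)-\sum_{n\le Kx}\P(R>x,\,D_n)\Bigr|\le\bigl(CK^{1-\alpha}+o(1)\bigr)x\bar G(x).
\end{equation}

\textit{The effect of one big job.} Let $n/x\to\lambda t>0$. Given $D_n$, the vector $\xi_{-n}/x$ converges in law to a vector $Y$ distributed as $\mu$ conditioned on $\|y\|>\varepsilon$. By nonexpansiveness,
\[
\|W_{-n+1}-\xi_{-n}\|\le\|W_{-n}\|+A_{-n}.
\]
The right side has a fixed law and is independent of $D_n$. The later jobs are also independent of $D_n$. By Lemma~\ref{l:fl}, given $D_n$, the variable $R/x$ converges in law to $\ord{\Phi_t(Y)}$.

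We check that this limit has no atom at $1$ for almost every $t$. Under $dt\otimes\mu\otimes\P$, the set $E_u=\{\ord{\Phi_t(y)}=u\}$ has $u^{1-\alpha}$ times the measure of $E_1$, by scaling. The sets $E_u$, $u\in[1,2]$, are disjoint. By Lemma~\ref{l:fl}~iii) they lie in $\{\|y\|\ge1+(1-\lambda\gamma)t\}$, which has finite measure. Hence $E_1$ is a null set, and also $C_\lambda<\infty$.

Since $\ord{\Phi_t(y)}>1$ forces $\|y\|>1>\varepsilon$, we get for almost every $t$ that
\[
\frac{\P(R>x,\,D_n)}{\bar G(x)}\to\int\P\bigl(\ord{\Phi_t(y)}>1\bigr)\,\mu(dy).
\]
The left side is at most $\bar G(\varepsilon x)/\bar G(x)$, which is bounded. By dominated convergence, the sum in~\eqref{e:sum} divided by $x\bar G(x)$ tends to the expression for $C_\lambda$ with $t$ restricted to $[0,K/\lambda]$. Let $K\to\infty$. Theorem~\ref{t:fi} shows that $C_\lambda>0$.
\end{proof}

In the models of~\cite{RBB} the integral can be evaluated.

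\begin{corollary}\label{c:f}
Assume $\lambda\gamma<1$, (RV) and $\E B_i<\infty$. Consider one of the following models:
\begin{itemize}
\item redundancy-$d$ with any dependence between replicas, and $m=d$;
\item fork-join with identical replicas, and $m=n_{\rm F}$;
\item fork-join with i.i.d.\ regularly varying replicas, and $m=n_{\rm F}+1-n_{\rm J}$.
\end{itemize}
Put $v=1-\lambda\gamma$. If $m=N$, then $C_\lambda=\lambda/((\alpha-1)v)$. If $m<N$, fix a set $I$ of $m$ servers and put
\[
p=\P(|S\setminus I|<k),\qquad v_1=1-\lambda\gamma^+(I,\emptyset),\qquad v_0=\bigl(\lambda\gamma^+(I^c,I)-1\bigr)^+ .
\]
Then
\begin{equation}\label{e:C}
C_\lambda=\frac{\lambda}{\alpha-1}\left[\frac p{v_1}+\Bigl(\frac{v_0}{v_0+v_1}\Bigr)^{\alpha}\Bigl(\frac1v-\frac p{v_1}+\frac{1-p}{v_0}\Bigr)\right],
\end{equation}
where the second term is zero if $v_0=0$.
\end{corollary}
\begin{proof}
In the first two models $\xi=B^*\one_S$. In the third, the $m$ largest coordinates of $\xi$ equal $B^*$, and a further coordinate exceeds $\varepsilon x$ with probability $o(\bar G(x))$. By symmetry (MRV) holds, and $\mu$ is carried by the vectors $h\one_I$ with $|I|=m$.

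By Lemma~\ref{l:fl}~ii), the path from $h\one_I$ is constant on $I$ and constant on $I^c$. By~\eqref{e:fl} the two levels are $h-v_1t$ and $v_0t$ until they meet, at height $\theta h$ with $\theta=v_0/(v_0+v_1)$. From then on all coordinates are equal and decrease at rate $v$. If $m=N$, only this last phase occurs.

The upper level exceeds $1$ for a time $(h-1)^+/v_1+(\theta h-1)^+(1/v-1/v_1)$. The lower level exceeds $1$ for a time $(\theta h-1)^+(1/v_0+1/v)$. An arriving job sees the upper level with probability $p$, and the lower level otherwise. Finally, $\int(\theta\|y\|-1)^+\mu(dy)=\theta^\alpha/(\alpha-1)$.
\end{proof}

\begin{remark}
For redundancy-$d$ we have $p=1/\binom Nd$ and $\gamma^+(I,\emptyset)=p\,\E B^*$. The first term of~\eqref{e:C} is then exactly the lower bound of~\cite{RBB}. That bound is therefore asymptotically exact if and only if $v_0=0$, that is, as long as the servers not blocked by the big job can cope with their traffic.

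For example, take $N\ge3$, $d=N-1$ and identical replicas, and put $\rho=\lambda\E B^*$. Starting from $0$, the maps $T_n$ keep $N-1$ servers at one level and one server at a level that is not higher. Each job adds its size to the sum of the two levels. Both levels grow at the same rate, by~\eqref{e:fl} and symmetry, so $\gamma=\E B^*/2$. (For exponential sizes this is in~\cite{AAJV}.) Thus under (RV) the system is stable if and only if $\rho<2$, and
\[
p=\frac1N,\qquad v=1-\frac\rho2,\qquad v_1=1-\frac\rho N,\qquad v_0=\Bigl(\frac{N-1}N\rho-1\Bigr)^+ .
\]
The lower bound is exact precisely for $\rho\le N/(N-1)$. This explains the simulation for $N=3$, $d=2$ and $\rho=0.5$ in~\cite[Figure 2]{RBB}.
\end{remark}

\section{LCFS-PR discipline}\label{s:l}
We have no formula for the LCFS-PR stability threshold, but the tail can be found without one.

\begin{theorem}\label{t:l}
If the LCFS-PR system is stable and (RV) holds, then $\P(R>x)\asymp\bar G(x)$.
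\end{theorem}
\begin{proof}
\textit{Lower bound:} We have $R\ge B^*$.

\textit{Upper bound:} A job is not affected by earlier jobs. So $R$ is distributed as the response time of job $0$ in the system started empty. At any time, the youngest job present is served at all its unfinished replicas. Hence job $n$ can be the youngest for at most $B_n^*$ time units, and
\[
R\le Y:=\sum_{n<H}B_n^* .
\]
By Wald's identity, $\E Y=\E H\,\E B^*<\infty$. We bound the tail $h(x)=\P(Y>x)$.

The jobs $1,2,\dots$ on their own form a copy of the system, which splits into i.i.d.\ cycles. Let $(H_j,Y_j)$ be the copy of $(H,Y)$ for cycle $j$. Let $I_j>0$ be the idle period at the end of that cycle. Let $\tau$ be the smallest $j\ge0$ such that job $0$ has left before cycle $j+1$ begins. Then
\[
H=1+\sum_{j\le\tau}H_j,\qquad Y=B_0^*+\sum_{j\le\tau}Y_j .
\]
The event $\{\tau\ge j\}$ is determined by job $0$, $A_0$ and the first $j-1$ cycles. Wald's identity therefore gives $\E H=1+\E\tau\,\E H$. Since $\E H<\infty$, we conclude that
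\[
\kappa:=\E\tau<1 .
\]
During the periods $I_j$, job $0$ is served at all its unfinished replicas. So $\tau>n$ implies $I_1+\dots+I_n\le B_0^*$. For small $c$, the probability $\P(I_1+\dots+I_n\le cn)$ decays exponentially in $n$. Hence $\P(\tau>n)=O(\bar G(n))$.

Choose $\delta\in(0,1)$ with $\kappa(1-\delta)^{-\alpha}<1$. Let $U_n=\sum_{j\le n}(Y_j-2\E Y)$ and $M=\sup_nU_n<\infty$. Suppose that $Y>x$, $B^*_0\le\delta x/4$ and $\tau\le\delta x/(8\E Y)$. Then $U_\tau>(1-\delta/2)x$.

The probability that $Y_j>(1-\delta)x$ for some $j\le\tau$ is at most $\kappa\, h((1-\delta)x)$. If there is no such $j$, we apply Lemma~\ref{l:two} with $u=v=\delta x/4$ and $b=(1-\delta)x$. Since $\max_{n\le\tau}U_n\le Y$, we obtain
\[
h(x)\le C\bar G(x)+\kappa\,h((1-\delta)x)+h(\delta x/4)\,\P(M>\delta x/4).
\]
Put $f=h/\bar G$, and note that $\P(M>\delta x/4)\to0$. By (RV) there is an $\eta<1$ such that $f(x)\le C+\eta\sup_{u\le x}f(u)$ for all large $x$. As $f$ is locally bounded, it is bounded.
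\end{proof}

\section{PS discipline}\label{s:p}
From now on arrivals are Poisson. Let $Q_i(t)$ be the number of replicas at server $i$. Under PS each of them is served at rate $1/Q_i(t)$. For $q\in\R_+^N$ write $qB=(q_iB_i)_i$, and define
\[
D_i(q)=\min\{q_iB_i,\ \ord{qB}\},\qquad F^{\rm PS}_i(q)=\lambda\,\E D_i(q),\qquad r_{\rm PS}=r(F^{\rm PS}).
\]
If the queue lengths were frozen at $q$, then replica $i$ would stay for a time $D_i(q)$. So $F^{\rm PS}(q)$ is the vector of queue lengths predicted by Little's law. The map is monotone and homogeneous. It is finite and continuous because $D_i(q)\le\|q\|B^*$.

\begin{lemma}\label{l:cmp}
Let a second system receive the jobs of the PS system, with sizes at least as large (possibly infinite), and possibly further jobs. Suppose that it has queue lengths $\tilde Q_i$ and serves each replica at server $i$ at rate at most $1/\tilde Q_i$. Then every replica present in the PS system is present in the second system.
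\end{lemma}
\begin{proof}
While the inclusion holds we have $Q_i\le\tilde Q_i$, so each replica is served at least as fast in the PS system. A replica or job that finishes in the second system has therefore already left the PS system. So the inclusion is preserved at every event.
\end{proof}

Suppose $r_{\rm PS}<1$, and fix $q>0$ and $\delta>0$ with $F^{\rm PS}(q)\le(1-\delta)q$. We define an \emph{upper bound system}. It holds $L\ge0$ permanent replicas at each server, is otherwise empty at time $0$, and serves each replica at server $i$ at rate
\[
\frac1{q_iV(t)},\qquad\text{where}\quad V(t)=1+\max_j\tilde Q_j(t)/q_j .
\]
This rate is at most $1/\tilde Q_i$. We use the clock $s(t)=\int_0^tdu/V(u)$, which tends to infinity because $V$ grows at most linearly. Let $\hat V(s)$ be the process $V$ in this clock.

\begin{lemma}\label{l:Lp}
For every $p\ge1$ there is a $C_p<\infty$ such that $\sup_s\|\hat V(s)\|_p\le C_p(1+L)$ for all $L$.
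\end{lemma}
\begin{proof}
It suffices to treat large $p$. Take $p\ge2$ with $N^{1/p}(1-\delta)<1$. In the new clock, replicas at server $i$ are served at the constant rate $1/q_i$. So replica $i$ of a job stays for exactly $D_i(q)$. Jobs arrive at epochs $s_n$ with intensity $\lambda\hat V(s-)$. The arrivals are dominated by a linear birth process, so $m:=\sup_{s\le s^*}\|\hat V(s)\|_p$ is finite for each $s^*$.

Fix $s\le s^*$. The number of non-permanent replicas at server $i$ is
\[
X_i=\#\{n:\ s_n\le s,\ D_{n,i}(q)>s-s_n\}.
\]
Counting these jobs as they arrive gives a counting process whose compensator at time $s$ is
\[
\Lambda_i=\lambda\int_0^s\hat V(u)\,\P(D_i(q)>s-u)\,du .
\]
By Minkowski's inequality, $\|\Lambda_i\|_p\le F_i^{\rm PS}(q)\,m\le(1-\delta)q_im$. The compensated process has quadratic variation $X_i$, and $X_i\le q_i\hat V(s)$. The Burkholder--Davis--Gundy inequality therefore gives
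\[
\|X_i-\Lambda_i\|_p\le C\|X_i\|_p^{1/2}\le Cm^{1/2}.
\]
The $L^p$ norm of a maximum of $N$ variables is at most $N^{1/p}$ times the largest of their norms. Hence
\[
m\le1+N^{1/p}\bigl(CL+(1-\delta)m+Cm^{1/2}\bigr).
\]
By the choice of $p$, this gives $m\le C_p(1+L)$, uniformly in $s^*$.
\end{proof}

\begin{theorem}\label{t:p}
\textup{i)} If $r_{\rm PS}<1$, then the PS system is stable. The stationary number of jobs has finite moments of all orders, and for every $p\ge1$,
\begin{equation}\label{e:slow}
\E[R^p\mid S,k,B]\le C_p\,(B^*)^p .
\end{equation}
If (RV) also holds, then $\P(R>x)\asymp\bar G(x)$.

\textup{ii)} If $r_{\rm PS}>1$, then the PS system is unstable.
\end{theorem}
\begin{proof}
i) Let $Q(t)$ be the number of jobs in the system started empty. Lemma~\ref{l:cmp} gives $Q\le CV$, with $L=0$. Since $s(t)\le t$, Lemma~\ref{l:Lp} gives
\[
\E\int_0^tQ(u)^p\,du\le C\,\E\int_0^t\hat V(s)^{p+1}ds\le Ct .
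\]
Now start the system empty at time $-t$. By Lemma~\ref{l:cmp}, the set of jobs present at time $0$ increases with $t$. So $\E Q(t)^p$ is nondecreasing, and by the last display it is bounded. The limit set is therefore finite, and its cardinality has all moments.

Choose $u$ such that the total size of the jobs in the limit set is below $u$ with probability at least $1/2$. Then the system is empty at time $t+u$ with probability at least $e^{-\lambda u}/2$, for every $t$. Hence the mean cycle length is finite, and the system is stable.

Next tag a job that arrives in steady state, and let $L-1$ be the number of jobs it finds. Then $L$ has all moments and is independent of the tagged job and of later arrivals. Start the upper bound system at this instant with $L$ permanent replicas per server. By Lemma~\ref{l:cmp}, the tagged replica at server $i$ is served at rate at least $1/(q_iV)$. Therefore
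\[
R\le\int_0^{\|q\|B^*}\hat V(s)\,ds .
\]
Given $L$, the process $\hat V$ is independent of the tagged job. Minkowski's inequality and Lemma~\ref{l:Lp} now give~\eqref{e:slow}. For $p>\alpha$, Markov's inequality and (F1) yield
\[
\bar G(x)\le\P(R>x)\le\E\min\{1,C_p(B^*/x)^p\}=O(\bar G(x)).
\]

ii) By Lemma~\ref{l:pf} there is a $q\ge0$ with nonempty support $I$ such that $F_i^{\rm PS}(q)>q_i$ for $i\in I$. Write $D_i=D_i(q)$. By monotone convergence there is an $\varepsilon>0$ such that $\lambda\E[1-e^{-\varepsilon D_i}]>\varepsilon q_i$ for $i\in I$. Let
\[
Y_i(t)=\#\{n:\ 1<t_n\le t<t_ne^{\varepsilon D_{n,i}}\}.
\]
This is a difference of two Poisson counting processes, and $Y_i(t)/t\to\lambda\E[1-e^{-\varepsilon D_i}]$ a.s. So there is a $t^*>1$ such that, with positive probability,
\begin{equation}\label{e:Y}
Y_i(t)\ge\varepsilon q_it+1\qquad\text{for all }t\ge t^*,\ i\in I .
\end{equation}

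Suppose that $Q_j(u)\ge\varepsilon q_ju$ for all $j\in I$ and $u\in[1,t)$. Consider a job counted in $Y_i(t)$. By time $t$, its replica at server $j\in I$ has received at most $\log(t/t_n)/(\varepsilon q_j)<D_{n,i}/q_j$ units of service. So all its replicas with $q_jB_j\ge D_{n,i}$ are unfinished. They include replica $i$, and fewer than $k$ replicas are not among them. Thus $Q_i(t)\ge Y_i(t)$. On the event~\eqref{e:Y}, the bounds $Q_j(u)\ge\varepsilon q_ju$ therefore hold forever if they hold on $[1,t^*]$.

It remains to secure them on $[1,t^*]$. Choose $c$ with $\P(D_i>c)>0$ for all $i\in I$. Choose $\eta\in(0,1)$ and an integer $K>\varepsilon\|q\|t^*+1$ with $\|q\|(\eta+t^*/K)<c$. With positive probability, independently of~\eqref{e:Y}, for each $i\in I$ at least $K$ jobs with $D_i>c$ arrive in $[1-\eta,1]$. As long as these replicas remain, every server in $I$ holds at least $K$ replicas from time $1$ on. Up to time $t^*$, a replica of these jobs at a server in $I$ then receives at most $\eta+t^*/K$ units of service. By the argument just given, none of the chosen replicas leaves before $t^*$. So with positive probability the system never empties again.
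\end{proof}

\begin{corollary}\label{c:p}
In the fork-join model,
\[
r_{\rm PS}=\frac\lambda N\,\E\sum_{i\in S}\min\{B_i,B^*\}.
\]
In particular, redundancy-$d$ with PS is stable if $\lambda d\,\E B^*<N$ and unstable if $\lambda d\,\E B^*>N$, for any joint distribution of the replica sizes.
\end{corollary}
\begin{proof}
By symmetry $\one$ is an eigenvector of $F^{\rm PS}$. Apply Lemma~\ref{l:pf}.
\end{proof}
This is the stability condition conjectured in~\cite{RBBPS}.

\section{ROS discipline}\label{s:r}
In this section $k=1$. A free server picks uniformly among the jobs that have a replica there, including jobs in service elsewhere. It serves that replica until the job leaves. A \emph{class} is a set $c$ with $\lambda_c:=\lambda\P(S=c)>0$. We assume that $m_{c,i}:=\E[B_i\mid S=c]$ is finite.

\subsection{Stability}
For $w\in\R_+^N$ define, with $1/0=\infty$,
\[
x_c(w)=\frac{\lambda_c}{\sum_{j\in c}1/w_j},\qquad F_i^{\rm ROS}(w)=\sum_{c\ni i}m_{c,i}\,x_c(w),\qquad r_{\rm ROS}=r(F^{\rm ROS}).
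\]
If server $j$ has a large amount $w_j$ of waiting work, it picks a given job at rate about $1/w_j$. Little's law then predicts $x_c(w)$ jobs of class $c$, and an amount $F_i^{\rm ROS}(w)$ of waiting work at server $i$.

\begin{theorem}\label{t:r}
The ROS system is stable if $r_{\rm ROS}<1$ and unstable if $r_{\rm ROS}>1$.
\end{theorem}
The proof is in Appendix~\ref{a:r}. In particular, the stability region depends on the replica sizes only through their means.

\begin{corollary}\label{c:r}
Let server $i$ have speed $\mu_i$, so that $m_{c,i}=m_c/\mu_i$. For any size distributions and any dependence between replicas,
\[
r_{\rm ROS}=\max_{I\ne\emptyset}\ \frac{\sum_{c\subseteq I}\lambda_cm_c}{\sum_{i\in I}\mu_i}.
\]
If the replicas are independent and exponential given the class, then $r_{\rm PS}$ has the same value.
\end{corollary}
\begin{proof}
If $w$ is positive on $I$, then
\[
\sum_{i\in I}\mu_i\frac{F_i^{\rm ROS}(w)}{w_i}=\sum_c\lambda_cm_c\,\frac{\sum_{i\in c\cap I}1/w_i}{\sum_{j\in c}1/w_j}\ge\sum_{c\subseteq I}\lambda_cm_c ,
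\]
with equality if $I$ is the support of $w$. The inequality for $w>0$ shows that $r_{\rm ROS}$ is at least the stated maximum. The equality, applied to the eigenvector of Lemma~\ref{l:pf}, shows that it is at most the maximum. For independent exponential replicas, $q_i=\mu_iw_i$ gives $F_i^{\rm PS}(q)=\mu_iF_i^{\rm ROS}(w)$.
\end{proof}
So ROS is stable as soon as no set of servers is overloaded by the jobs confined to it. This is the maximal stability conjectured in~\cite{Survey}. The last statement settles, for PS, the question in~\cite{Survey} about independent exponential replicas on general topologies.

\subsection{A heavier tail than FCFS}
Long queues prevent waste under ROS. For the same reason, a large replica may wait a long time before another server comes to its rescue.

\begin{theorem}\label{t:rt}
Consider redundancy-$2$ with $N=2$ and ROS. Let the replica sizes be i.i.d., with mean $1$ and regularly varying with index $-\nu<-1$. If $1<\lambda<2$, then the system is stable and
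\[
\liminf_{x\to\infty}\frac{\log\P(R>x)}{\log x}\ge1-\nu-\frac1{\lambda-1}.
\]
\end{theorem}
\begin{proof}
Stability follows from Corollary~\ref{c:r}. So $\P(R>x)$ equals the expected number of jobs in a cycle with response time above $x$, divided by $\E H$. We draw the size of a replica when it is picked.

With positive probability, exactly two jobs arrive during the first service of a cycle, and the two servers then pick different ones. Call this moment time $0$, and call the job at server $1$ the \emph{blocker}. Its replica there exceeds $2x$ with probability $\P(B_1>2x)$. Suppose that it does.

Until time $2x$, or until it picks the blocker, server $2$ serves the other jobs as an $M/G/1$ queue with load $\lambda>1$. Let $Q_l$ be the number of jobs waiting in this $M/G/1$ queue at its $l$th pick after time $0$. Given the evolution of this queue, server $2$ avoids the blocker up to time $2x$ with probability $\prod_lQ_l/(Q_l+1)$, where the product is over the picks before $2x$.

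With positive probability the $M/G/1$ queue never empties. Then $Q_l\sim(\lambda-1)l$, and the numbers of arrivals and picks by time $t$ are asymptotic to $\lambda t$ and $t$. By Egorov's theorem these limits are uniform on an event of positive probability. On that event the product is at least
\[
\exp\Bigl(-\sum_l1/Q_l\Bigr)=x^{-1/(\lambda-1)-o(1)} .
\]
Put $\eta=(\lambda-1)/2<1$. On the same event, at least $(\eta-o(1))x$ jobs that arrived by time $x$ are still waiting at time $(1+\eta)x$. Hence
\[
\P(R>\eta x)\ge c\,x\,\P(B_1>2x)\,x^{-1/(\lambda-1)-o(1)} .\qedhere
\]
\end{proof}

For example, let $\P(B_1>x)=(1+x/(\nu-1))^{-\nu}$. Then $\gamma=\E B^*=(\nu-1)/(2\nu-1)<1/2$. So FCFS is stable for all $\lambda<2$, with tail index $1-2\nu$. For $1+1/\nu<\lambda<2$, the ROS tail is heavier by a positive power of $x$. Thus the equality of indices suggested in~\cite[Section 6]{RBB} fails for c.o.c.\ with i.i.d.\ replicas.

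\section{Conclusion and suggestions for further research}\label{s:c}
Under FCFS, LCFS-PR and PS, the tail index of a stable c.o.c.\ system is determined by the response time in an empty system. The load affects only the pre-factor. Under PS and ROS, stability is decided by a finite-dimensional eigenvalue problem.

Several questions remain. We have not treated the boundary cases $r_{\rm PS}=1$ and $r_{\rm ROS}=1$, or ROS with $k>1$. The FCFS constant $\gamma$ is a limit, for which we have a closed form only in special cases, and we have no formula for the LCFS-PR threshold. For LCFS-PR and PS we found the order of the tail but not its constant. Finally, Theorem~\ref{t:rt} is only a lower bound. We expect the true index there to be $1-\nu-\min\{\nu,1/(\lambda-1)\}$, but we have not proved this.

\appendix

\section{Preliminary results}\label{a:pre}
A tail $\bar G$ is regularly varying with index $-\alpha$ if $\bar G(cx)/\bar G(x)\to c^{-\alpha}$ for all $c>0$. We use two known facts.
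\begin{itemize}
\item[(F1)] (\cite{BGT,FKZ}.) Under (RV), $\int_x^\infty\bar G(u)\,du\sim x\bar G(x)/(\alpha-1)$, and $\E\min\{1,(B^*/x)^p\}=O(\bar G(x))$ for $p>\alpha$. The sum and the maximum of $L$ independent copies of $B^*$ both have tail asymptotic to $L\bar G(x)$.
\item[(F2)] (\cite{Ver}, \cite[Theorem 5.2]{FKZ}.) Let $\sigma,a\ge0$ be independent, with $\E\sigma<\E a<\infty$ and $\sigma$ regularly varying with index below $-1$. The supremum $M$ of a random walk with steps distributed as $\sigma-a$ satisfies $\P(M>x)\sim(\E a-\E\sigma)^{-1}\int_x^\infty\P(\sigma>u)\,du$.
\end{itemize}

\begin{lemma}\label{l:two}
Let $U$ be a random walk with $U_0=0$ and supremum $M$. Let $\tau$ be a stopping time for a filtration in which the steps are independent of the past. For $u,v,b>0$,
\[
\P\Bigl(\max_{n\le\tau}U_n>u+b+v,\ \text{all steps up to $\tau$ are at most }b\Bigr)\le\P\Bigl(\max_{n\le\tau}U_n>u\Bigr)\P(M>v).
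\]
\end{lemma}
\begin{proof}
On this event the walk first exceeds $u$ by time $\tau$, at a level of at most $u+b$. It then rises by more than $v$. Apply the strong Markov property at the first passage time.
\end{proof}

The next lemma is standard in nonlinear Perron--Frobenius theory; see~\cite{GG}.

\begin{lemma}\label{l:pf}
Let $F$ be as in~\eqref{e:r}. There are $q\ge0$, $q\ne0$, and $r'\ge r(F)$ with $F(q)=r'q$. If $F(q)=r'q$ for some $q>0$, then $r(F)=r'$.
\end{lemma}
\begin{proof}
By Brouwer's theorem, for each $\varepsilon>0$ there is a $q_\varepsilon>0$ in the unit simplex with $F(q_\varepsilon)+\varepsilon\one=r_\varepsilon q_\varepsilon$. Then $r_\varepsilon\ge r(F)$. Let $\varepsilon\to0$ along a subsequence.

For the second claim, clearly $r(F)\le r'$. Scale any $q'>0$ so that $q'\ge q$, with equality in some coordinate $i$. Then $F_i(q')\ge F_i(q)=r'q_i'$.
\end{proof}

\section{Proof of Lemma~\ref{l:fl}}\label{a:fl}
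\textit{Uniqueness.} If $e^{I,J}\le e^{I',J'}$ and $I\cap I'\ne\emptyset$, then $\gamma^-(I,J)\le\gamma^+(I',J')$. This follows from monotonicity, by looking at a coordinate in $I\cap I'$. Now suppose that $i$ maximizes $z_j-z'_j$. Then $z_j-z_i\le z_j'-z_i'$ for all $j$, and hence
\begin{equation}\label{e:mono}
\gamma_i^-(z)\le\gamma_i^+(z').
\end{equation}
Let $z,z'$ be fluid paths, and put $\Delta(t)=\max_j(z_j(t)-z_j'(t))$. At almost every $t$ with $\Delta(t)>0$, a maximizing $i$ satisfies $z_i>0$ and $\dot\Delta=\dot z_i-\dot z_i'$. By~\eqref{e:fl} and~\eqref{e:mono}, $\dot\Delta\le0$. So $\Delta^+$ is nonincreasing. This gives uniqueness and nonexpansive dependence on the starting point.

\textit{Existence and convergence.} By~\eqref{e:T}, $(Tw)_i$ is the $k$th smallest of the numbers $w_j+B_j$, $j\in S$, each truncated to the interval $[w_i,w_i+B_i]$. It is therefore unchanged if coordinates $w_j\ge w_i+\|B\|$ are replaced by $+\infty$ and coordinates $w_j\le w_i-\|B\|$ by $-\infty$.

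Put $z^x(t)=W_{\lfloor\lambda tx\rfloor}/x$. Every sequence $x\to\infty$ has a subsequence along which the following hold almost surely, for all rational $0\le s<t$ and all $(I,J)$. Consider the jobs with indices in $[\lambda sx,\lambda tx)$.
\begin{itemize}
\item Their interarrival times sum to $(t-s)x+o(x)$.
\item Their norms $\|B_n\|$ sum to $\lambda(t-s)x\,\E\|B\|+o(x)$, and the largest norm is $o(x)$.
\item The product of their maps, applied to $e^{I,J}$, has maximum and minimum over $I$ equal to $\lambda(t-s)x\,\gamma^\pm(I,J)+o(x)$.
\end{itemize}
Each map moves the finite coordinates by at most $\|B_n\|$ and is nonexpansive. So these statements extend to real $s<t$. They also show that $z^x$ has locally uniform limit points, all of which are Lipschitz.

Let $z$ be a limit point. For almost every $t$, the path $z$ is differentiable at $t$, and coordinates that are equal at $t$ have equal derivatives. Fix such a $t$ and a server $i$. Put $I=\{j:z_j(t)=z_i(t)\}$ and $J=\{j:z_j(t)>z_i(t)\}$.

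For small $h$, during $[t,t+h]$ the workloads in $I$ are separated from the others by a gap of order $x$. The maps therefore act on $I$ as if the workloads in $J$ were $+\infty$ and the remaining ones $-\infty$. The workloads in $I$ start within $o(x)$ of each other. Taking positive parts can only increase them, and it has no effect on them if $z_i(t)>0$ and $h$ is small. Thus
\begin{align*}
\max_{j\in I}z_j(t+h)&\ge z_i(t)+h\bigl(\lambda\gamma^+(I,J)-1\bigr),\\
\min_{j\in I}z_j(t+h)&=z_i(t)+h\bigl(\lambda\gamma^-(I,J)-1\bigr)\qquad\text{if }z_i(t)>0 .
\end{align*}
Letting $h\downarrow0$ gives~\eqref{e:fl}. So every limit point is the unique fluid path from $y$, and convergence in probability follows.

\textit{Properties.} Continuity follows from the Lipschitz property and nonexpansiveness. The conditions~\eqref{e:fl} are invariant under scaling and under the permutations in ii), so uniqueness gives the rest of i) and ii). For a largest coordinate $z_i$, monotonicity gives $\gamma_i^-(z)\le\gamma$. With~\eqref{e:fl} this proves iii). \qed

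\section{Proof of Theorem~\ref{t:r}}\label{a:r}
Call a job \emph{fresh} until some server picks it, and \emph{started} afterwards. We draw the sizes of a job when it is started. A started job stays in service until it leaves, so there are at most $N$ started jobs. Let $X_c$ be the number of fresh jobs of class $c$. Let $Z$ be the total remaining size of all replicas of started jobs.

We study the resulting Markov process over a period $[0,T]$. We first choose $T$ large, and then take the initial state large in a sense specified below. An \emph{error} is a random variable whose mean absolute value is $o(T)$ as $T\to\infty$, uniformly over these initial states. We use two estimates.

(a) A job occupies the server that starts it for at least $B^*>0$. So the number of jobs started in $(0,T]$ has second moment $O(T^2)$, uniformly in the initial state. By Wald's identity, the largest value of $\sum_iB_i$ among these jobs has mean at most
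\[
a+O(T)\max_c\E\Bigl[\Bigl(\sum_iB_i-a\Bigr)^+\Bigm| S=c\Bigr]
\]
for every $a>0$. This largest value is therefore an error.

(b) Fix $T$ and a server $i$, and let $\sum_{c\ni i}X_c(0)\to\infty$. By (a), the class proportions at server $i$ change by $o(1)$ during $[0,T]$. Hence, with probability tending to one, server $i$ does not idle and picks only fresh jobs. Its picks can then be coupled to agree with an i.i.d.\ sequence of jobs with class probabilities proportional to $X_c(0)$, $c\ni i$. By (a), the event on which this fails contributes only an error.

If the jobs of the i.i.d.\ sequence are served in full, one after another, then the number of class-$c$ picks in time $u$ is
\begin{equation}\label{e:rr}
\frac{u\,X_c(0)}{\sum_{c'\ni i}m_{c',i}X_{c'}(0)}
\end{equation}
up to an error, simultaneously for all $u\le T$. This is the renewal-reward theorem. It holds uniformly in the class probabilities, because mixtures of finitely many integrable laws are uniformly integrable and their means are bounded away from zero.

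\textit{Stability.} Choose $w>0$ and $\delta\in(0,1)$ with $F^{\rm ROS}(w)\le(1-\delta)w$, and write $x_c=x_c(w)$. Put
\[
h=\max_cX_c/x_c,\qquad K=2\max_c\lambda_c/x_c,\qquad V=h+KZ .
\]
Let $D\le T$ be the time during $[0,T]$ for which some job started before time $0$ is still present. During that time one of these jobs is in service. So, by (a),
\begin{equation}\label{e:Z}
Z(T)\le Z(0)-D+\text{error}.
\end{equation}

Suppose that $h(0)\ge h_0$, with $h_0$ large depending on $T$. Consider a class with $X_c(0)\ge(1-\delta/2)h(0)x_c$. Estimate (b) applies to every server in $c$. Each of them makes its first pick by time $D$, unless $D=T$, and cancellations only bring later picks forward. Since $X_{c'}(0)\le h(0)x_{c'}$ for all $c'$, the rates in~\eqref{e:rr}, summed over $i\in c$, are at least
\[
(1-\delta/2)\sum_{i\in c}\frac{x_c}{F_i^{\rm ROS}(w)}\ge\frac{1-\delta/2}{1-\delta}\,\lambda_c\ge(1+\delta/2)\lambda_c .
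\]
Therefore
\[
X_c(T)\le X_c(0)+\lambda_cT-(1+\delta/2)\lambda_c(T-D)+\text{error}.
\]
The other classes start at least $\delta h_0/2$ below the maximum, so they affect $h(T)$ only by an error. With $\varepsilon=(\delta/2)\min_c\lambda_c/x_c$ we get $h(T)\le h(0)-\varepsilon T+KD+\text{error}$. Together with~\eqref{e:Z}, this gives $\E V(T)-V(0)\le-\varepsilon T+o(T)$.

Suppose instead that $Z(0)\ge T$. Then the jobs started before time $0$ lose at least $T$ units of remaining size by time $T$. Arrivals raise $h$ by at most $KT/2$ plus an error. So $\E V(T)-V(0)\le-KT/2+o(T)$.

Hence, for large $T$, the drift of $V$ is at most $-1$ outside the set $\{h\le h_0,\ Z\le T\}$, and it is bounded inside. From that set, the system is empty at a fixed multiple of $T$ with probability bounded away from zero. By Foster's criterion, the mean return time to the empty state is finite.

\textit{Instability.} By Lemma~\ref{l:pf} there is a $w\ge0$ with nonempty support $I$ and $F^{\rm ROS}(w)=r'w$, where $r'>1$. We have $x_c=x_c(w)>0$ exactly when $c\subseteq I$, and every server in $I$ belongs to such a class. Put $h=\min_{c\subseteq I}X_c/x_c$, and choose $\eta>0$ with $1+\eta<r'$.

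Let $h(0)\ge h_0$ be large. Then (b) applies to all servers in $I$. With probability tending to one, no job of a class inside $I$ that is started in $(0,T]$ is picked twice, so these jobs are served in full. Apply (b) to the picks of these classes only. The other picks can only delay them. If $c\subseteq I$ and $X_c(0)\le(1+\eta)h(0)x_c$, then the number of class-$c$ jobs started in $(0,T]$ is at most
\[
(1+\eta)T\sum_{i\in c}\frac{x_c}{F_i^{\rm ROS}(w)}+\text{error}=\frac{1+\eta}{r'}\,\lambda_cT+\text{error}.
\]
The other classes inside $I$ start at least $\eta h_0$ above the minimum, so they affect $h(T)$ only by an error.

Thus, for large $T$, we have $\E h(T)-h(0)\ge1$ whenever $h(0)\ge h_0$. By (a), the increments of $h$ over periods of length $T$ have uniformly bounded second moments. By the martingale strong law and maximal inequality, from a sufficiently high starting value the sequence $h(nT)$ stays above $h_0$ and tends to infinity with positive probability. Such starting values can be reached from the empty state. Hence the system is unstable. \qed

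\end{document}
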